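# Crackling Noise in a Single Deep Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanches in deep neural networks follow crackling-noise scaling in simulations, and a random-walk approximation accounts for the measured exponents. Both findings pool many random networks, whereas a practitioner, like a brain, has only one. What are the avalanche laws of a single network? Here we derive them rigorously for wide Gaussian tanh networks, including networks with biases and strong inputs. For independent inputs, a typical network obeys all the crackling-noise laws, with $(\tau_s,\tau_d,\gamma)=(4/3,3/2,3/2)$ and a semicircular mean shape. For inputs with overlap $\rho$, the same network has $\tau_d=1+\theta$, $\tau_s=1+2\theta/3$ and $\gamma=3/2$, where $\theta(\rho)$ is a known quenched persistence exponent that rises continuously from $1/2$ to infinity. The exponents therefore move along the scaling line while the scaling relation stays exact. With correlated inputs, avalanches also end on a sparse set of layers, and their mean shape is not universal. Pooling networks hides all of these effects. The exponents hold up to the correlation depth, apart from an arbitrarily small power of the width.

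---

Cortical activity comes in avalanches [1], and crackling-noise theory [2] supplies the standard tests of whether they are critical. Sizes and durations should follow power laws, $P(S)\sim S^{-\tau_s}$ and $P(D)\sim D^{-\tau_d}$. The mean size should grow as $D^\gamma$, with $\gamma=(\tau_d-1)/(\tau_s-1)$. Rescaled mean profiles should fall on one curve. In driven tissue the measured exponents vary while staying near the scaling relation, which is a central observation behind quasi-criticality [3,4].

Criticality entered deep learning through mean-field signal propagation [5,6]. Ghavasieh *et al.* [7] then brought in the crackling-noise tests. Simulating Gaussian tanh networks, they found $(\tau_s,\tau_d)\approx(1.34,1.53)$, $\gamma\approx1.53$ and a shape collapse, and assigned the networks to the Barkhausen class. Ghavasieh [8] later used a Langevin approximation to identify these numbers with the random-walk values $(4/3,3/2,3/2)$, which are familiar from thresholded signals [9–11]. Caesar [12] reached the same class for the distance between two inputs. Both explanations build on the random walk of the log-norm in products of random matrices [13,14].

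But whose avalanches are these? The simulations of Ref. [7] redraw the network periodically, and the random-walk arguments average over the weights. An average of a rare event can be carried by atypical samples. Caesar [12] stresses this for the growth of distances, and notes that inputs passing through one network share part of their fluctuations. The joint fluctuations of several inputs are also described by the covariance diffusion of Li, Nica and Roy [15]. None of these works gives the avalanche distribution of a fixed network.

In this work we compute it. First, we prove that a fixed network acts on its inputs as a random walk with a frozen component. The error is multiplicative, so it controls power-law tails. Second, we prove the crackling-noise laws for a single network under the protocol of Ref. [7], and on a larger quasi-critical region. Third, we show that correlated inputs produce a continuous family of exponents and destroy the universal shape. The family is built on the persistence exponent of Mallein and Miłoś [16], whose existence and monotonicity we take from their work.

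## I. Deep network dynamics.

We follow Ref. [7]. Layers have width $N$ and gains

$$z^\ell=W^\ell\phi(z^{\ell-1})+b^\ell,\qquad \phi=\tanh,$$

with independent $W^\ell_{ij}\sim\mathcal N(0,\sigma_w^2/N)$ and $b_i^\ell\sim\mathcal N(0,\sigma_b^2)$. The signal strength is $\sqrt{q_\ell}$, where $q_\ell=\|z^\ell\|^2/N$.

Inputs have a fixed strength and may share a common pattern:

$$z^0=\sqrt{Nq_0}\,\frac{x}{\|x\|},\qquad x=\sqrt\rho\,g_0+\sqrt{1-\rho}\,g,\qquad 0\le\rho<1. \tag{1}$$

Here $g_0$ and $g$ are standard Gaussian vectors. The pattern $g_0$ is drawn once, and $g$ is redrawn for each input. Two inputs then have cosine similarity close to $\rho$. The case $\rho=0$ is that of Ref. [7].

We call the frozen variables $\mathcal W=(W,b,g_0)$ *the network*. We write $\mathbb P_{\mathcal W}$ and $\mathbb E_{\mathcal W}$ for averages over inputs in one network, and $\mathbb P$ and $\mathbb E$ for averages over everything.

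## II. The quasi-critical window.

Here we specify where the results hold. Let $v(q)=\mathbb E\,\phi(\sqrt q\,\zeta)^2$, with $\zeta$ standard normal. Define the drive $\Delta$ and the detuning $\mu$ by

$$\Delta=\frac1N+q_0+\frac{\sigma_b^2}{q_0},\qquad \mu=\frac{\sigma_w^2v(q_0)+\sigma_b^2-q_0}{q_0}.$$

The three terms of $\Delta$ measure finite width, saturation and bias, and $1/\Delta$ plays the role of a correlation depth. The detuning vanishes when the input strength is a mean-field fixed point.

The parameters $q_0,\sigma_w,\sigma_b$ may depend on $N$. Throughout, $\rho$, $C_0$ and a small $\varepsilon>0$ are fixed, and we assume

$$|\mu|\le C_0\sqrt{\Delta/N}. \tag{2}$$

We use two ranges of depth:

$$\text{long window: } n\le N^{-\varepsilon}/\Delta,\qquad\quad \text{short window: } n\le N^{-\varepsilon}/\sqrt\Delta .$$

Binned statistics are obtained in the long window, and statistics at one exact duration in the short one. The network is taken deeper than $1/\Delta$.

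The avalanche simulations of Ref. [7] use $\sigma_b=0$, $q_0=0.01/N$ and $N(\sigma_w^2-1)$ between $0.4$ and $1$. They satisfy Eq. (2) with $\Delta\approx1/N$, so their long window reaches $N^{1-\varepsilon}$. Equation (2) also admits much stronger inputs and nonzero biases.

## III. Deep avalanches.

We measure the signal above threshold by

$$X_\ell=\sqrt{2N}\left(\sqrt{q_\ell/q_0}-1\right).$$

The duration $D$ is the number of consecutive layers $\ell=1,2,\dots$ with $X_\ell>0$, and the size is $S=\sum_{\ell\le D}X_\ell$. These are the definitions of Ref. [7], with sizes in units of $\sqrt{q_0/2}$. The mean profile of one network is

$$V_n(k)=\mathbb E_{\mathcal W}[X_k\mid D=n].$$

We compare $X$ with the walk

$$Y_\ell=\rho\,\Xi_\ell+\bar\rho\,B_\ell,\qquad \bar\rho=\sqrt{1-\rho^2}, \tag{3}$$

where $\Xi$ and $B$ are independent walks with standard Gaussian steps. The steps $\xi=(\xi_\ell)$ of $\Xi$ are frozen, and $\mathbb P_\xi$ and $\mathbb E_\xi$ average over $B$ alone.

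**Theorem 1.** *There are i.i.d. standard normal variables $\xi_\ell$, determined by the network, with the following property. Let $F:\mathbb R^{n+1}\to[0,1]$ be either*

*(a) nondecreasing in every coordinate, with $n$ in the long window, or*

*(b) nondecreasing in the first $n$ coordinates and nonincreasing in the last, with $n$ in the short window.*

*For every $A>0$ and all large $N$, with probability at least $1-N^{-\varepsilon/10}$ over networks,*

$$\big|\mathbb E_{\mathcal W}F(X)-\mathbb E_\xi F(Y)\big|\le N^{-\varepsilon/10}\,\mathbb E_\xi F(Y)+N^{-A}. \tag{4}$$

*Moreover, $\mathbb EF(X)=(1+O(N^{-\varepsilon/3}))\,\mathbb EF(Y)+O(N^{-A})$.*

The event $D\ge n$ is of type (a), and $D=n$ is of type (b). Because $A$ is arbitrary, Eq. (4) resolves every polynomially small probability. The variable $\xi_\ell$ is the standardized gain that layer $\ell$ gives to the pattern $g_0$. The proof is in Appendices A and B.

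From now on $N\to\infty$, and $n$ or $s$ tends to infinity along any sequence in the stated range. The symbol $o(1)$ denotes a quantity that tends to zero in probability over networks.

## IV. Criticality with independent inputs.

Here we take $\rho=0$. The frozen walk then drops out of Eq. (3), and the statistics do not depend on which network was drawn.

**Theorem 2.** *Let $\rho=0$. In the long window, $\mathbb P_{\mathcal W}(D\ge n)=(1+o(1))/\sqrt{\pi n}$. In the short window, for fixed $0<u<1$,*

$$\mathbb P_{\mathcal W}(D=n)=\frac{1+o(1)}{2\sqrt\pi\,n^{3/2}},\qquad \mathbb E_{\mathcal W}[S\mid D=n]=\Big(\sqrt{\pi/8}+o(1)\Big)n^{3/2},$$

$$\frac{V_n(\lfloor un\rfloor)}{\sqrt n}=\sqrt{\frac8\pi\,u(1-u)}+o(1).$$

The proof is in Appendix E. Theorem 3 below adds $\tau_s=4/3$. Thus every crackling-noise test of Ref. [7] is passed by an individual network, with the exponents predicted for the ensemble in Ref. [8].

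In that protocol the long window cannot be extended beyond depths of order $N$. If $\sigma_b=0$, $q_0=\kappa/N$ with $\kappa$ fixed, and $\sigma_w^2=1+O(1/N)$, then (Appendix F)

$$\mathbb P(D\ge n)\le Ce^{-cn/N}\quad\text{for all }n. \tag{5}$$

By Markov's inequality, a typical network has an exponential cutoff as well.

We next ask what changes when the inputs resemble each other.

## V. Correlated inputs and the scaling line.

For $\rho>0$, an avalanche survives while $\bar\rho B$ stays above the frozen wall $-\rho\,\Xi$. Mallein and Miłoś [16] proved the following about such a wall. There is a deterministic $\theta=\theta(\rho)$ such that, for every $x>0$ and $0\le a<b\le\infty$, almost surely

$$\mathbb P_\xi\big(x+Y_\ell\ge0\ \text{for all }\ell\le n,\ \ a\sqrt n<Y_n<b\sqrt n\big)=n^{-\theta+o(1)}. \tag{6}$$

As a function of $\rho/\bar\rho$, this exponent is finite, convex, strictly increasing and unbounded, and it equals $1/2$ at zero. Hence $\theta$ maps $[0,1)$ continuously and bijectively onto $[1/2,\infty)$.

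Our main result is the following (Appendix C).

**Theorem 3.** *For every $\rho\in[0,1)$, for $n$ in the long window and $s\le(N^{-\varepsilon}/\Delta)^{3/2}$,*

$$\mathbb P_{\mathcal W}(D\ge n)=n^{-\theta+o(1)},\qquad \mathbb P_{\mathcal W}(n\le D<2n)=n^{-\theta+o(1)},$$

$$\mathbb P_{\mathcal W}(S>s)=s^{-2\theta/3+o(1)},\qquad \mathbb E_{\mathcal W}[S\mid n\le D<2n]=n^{3/2+o(1)}.$$

*With $\tau_d-1$ and $\tau_s-1$ defined as tail exponents, a typical network therefore has*

$$\tau_d=1+\theta(\rho),\qquad \tau_s=1+\tfrac23\theta(\rho),\qquad \gamma=\tfrac32=\frac{\tau_d-1}{\tau_s-1}. \tag{7}$$

*In contrast, pooling over networks gives $\mathbb P(D\ge n)\sim(\pi n)^{-1/2}$ and $\mathbb P(S>s)=s^{-1/3+o(1)}$ for every $\rho$.*

Every point of the line $\gamma=3/2$ with $\tau_d\ge3/2$ is reached at exactly one overlap, without any change to the weights. One overlap gives $\tau_s=3/2$ and another gives $\tau_d=2$. Each of these values alone would suggest mean-field directed percolation, although $\gamma$ is never $2$.

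Any positive overlap separates a single network from the ensemble. The ratio of their survival probabilities is $n^{-(\theta-1/2)+o(1)}$, which vanishes. The pooled tail is then supplied by rare networks that keep amplifying the shared pattern.

## VI. Fingerprints of the network.

Here we look inside the logarithmic bins, where the frozen walk becomes directly visible (Appendices D and E).

**Theorem 4.** *Let $\rho>0$ and let $n$ be in the short window.*

*(i) The probability of one given duration is*

$$\mathbb P_{\mathcal W}(D=n)=n^{-2\theta-1/2+o(1)}. \tag{8}$$

*(ii) Among avalanches with $n\le D<2n$, a fraction $1-o(1)$ have their duration in a network-dependent set of only $o(n)$ values.*

*(iii) There is a concave function $U_n$, determined by $\xi$, such that for any choice of $k=k(n)\le n$,*

$$V_n(k)=\rho\,\Xi_k+U_n(k)+o(\sqrt n). \tag{9}$$

*The rescaled profile $V_n(\lfloor un\rfloor)/\sqrt n$ does not converge in probability to any deterministic curve.*

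The exponent in Eq. (8) is larger than $\tau_d$ by $\theta-1/2$. A typical duration is thus far less likely than the binned histogram suggests. To end at a prescribed layer, an avalanche must clear the wall near its start and again, in reversed time, near its end. Each passage costs $n^{-\theta}$, and joining the two costs $n^{-1/2}$. Most avalanches end instead at a few bottleneck layers.

## VII. Discussion

We have turned the crackling-noise scaling of Gaussian deep networks into a theorem that holds network by network. For independent inputs it confirms the measurements of Ref. [7] and the random-walk reading of Ref. [8]. For correlated inputs, that reading remains correct for the ensemble and fails for its typical member. The exponents of a single network are a joint property of the network and its input distribution, so they cannot assign a universality class to the architecture alone.

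The two aspects of the drive have different effects. Its strength, through $\Delta$, sets the window and leaves the exponents unchanged, in agreement with the weak dependence on input magnitude reported in Ref. [7]. Its coherence, through $\rho$, moves the exponents along the scaling line. This resembles quasi-criticality in cortex [4], although there the exponents decrease with drive, and here they increase with overlap and are asymptotic rather than effective. The prediction can be tested by freezing one network and varying $\rho$.

The results have limits. They are asymptotic in the width, and the error exponent in Eq. (4) is too small to give useful bounds at $N=1000$. We do not have a closed form for $\theta$. The inputs are those of Eq. (1), and we prove the cutoff only for the unbiased, weakly driven protocol. We make no claim about trainability or ResNets, the other subjects of Ref. [7].

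## Appendix A: Coupling three inputs.

Write $Z\prec a$, or $Z=O_\prec(a)$, if for all $\delta,A>0$ we have $\mathbb P(|Z|>N^\delta a)\le N^{-A}$ for large $N$, uniformly in the layer and neuron indices. Such bounds survive unions over polynomially many indices.

We follow three inputs through the network. Input $0$ is Eq. (1) with $x=g_0$. Inputs $1$ and $2$ are independent samples of Eq. (1), with signals $X^1$ and $X^2$.

**Lemma A.** *There are independent standard Gaussian walks $\Xi,B^1,B^2$, with $\Xi$ determined by $\mathcal W$, such that $Y^a=\rho\,\Xi+\bar\rho B^a$ satisfies*

$$X^a_\ell-Y^a_\ell\prec\ell\sqrt\Delta,\qquad a=1,2,\quad 1\le\ell\le2N^{-\varepsilon}/\Delta .$$

*Proof.* In this range $\ell\Delta\le2N^{-\varepsilon}$. Since $\Delta\ge1/N$ and $v(q)=q+O(q^2)$, Eq. (2) gives $\sigma_w^2=1+O(\Delta)$.

**Step 1: an exact recursion.** Define the $3\times3$ matrices

$$Q^\ell_{ab}=\frac{z_a^\ell\cdot z_b^\ell}{Nq_0},\qquad K^{\ell+1}_{ab}=\frac{\sigma_w^2\,\phi(z_a^\ell)\cdot\phi(z_b^\ell)/N+\sigma_b^2}{q_0}.$$

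Given the earlier layers, the $N$ triples $(z^\ell_{0,i},z^\ell_{1,i},z^\ell_{2,i})$ are i.i.d. Gaussian with covariance $q_0K^\ell$. Let $\Lambda_\ell$ be the lower-triangular Cholesky factor of $K^\ell$. The $3\times N$ array of gains equals $\sqrt{q_0}\,\Lambda_\ell G_\ell$, where $G_\ell$ has i.i.d. standard normal entries and is independent of the past. (If $K^\ell$ is singular, complete $G_\ell$ with independent normals.) The top row of $G_\ell$ is $z_0^\ell/\sqrt{q_0K^\ell_{00}}$, which depends only on $\mathcal W$.

By Bartlett's decomposition [17], $G_\ell G_\ell^{\mathsf T}=TT^{\mathsf T}$, where $T$ is lower triangular with independent entries. These are $T_{aa}^2\sim\chi^2_{N-a}$ and $T_{ab}\sim\mathcal N(0,1)$ for $a>b$.

Let $\zeta_a$ be the standard normal variable with the same quantile as $T_{aa}^2$. The quantile coupling inequality [18] states that

$$\big|T_{aa}^2-(N-a)-\sqrt{2(N-a)}\,\zeta_a\big|\le C(1+\zeta_a^2)\quad\text{whenever }|\zeta_a|\le c\sqrt N.$$

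Define a symmetric matrix $H^\ell$ by $H^\ell_{aa}=\sqrt2\,\zeta_a$ and $H^\ell_{ab}=T_{ab}$ for $a>b$. Its entries on and below the diagonal are independent Gaussians, independent of the past. Then $G_\ell G_\ell^{\mathsf T}/N=I+H^\ell/\sqrt N+O_\prec(1/N)$. As long as $K^\ell$ is bounded, it follows that

$$Q^\ell=K^\ell+N^{-1/2}\Lambda_\ell H^\ell\Lambda_\ell^{\mathsf T}+O_\prec(1/N). \tag{A1}$$

Set $\xi_\ell=H^\ell_{00}/\sqrt2$. It is a function of the norm of the top row of $G_\ell$, and hence of $\mathcal W$.

**Step 2: the overlaps move little.** We have $Q^0=\Gamma+O_\prec(N^{-1/2})$, where $\Gamma=\Lambda\Lambda^{\mathsf T}$ and

$$\Lambda=\begin{pmatrix}1&0&0\\ \sqrt\rho&\sqrt{1-\rho}&0\\ \sqrt\rho&0&\sqrt{1-\rho}\end{pmatrix}.$$

Fix a ball around $\Gamma$ on which the Cholesky map is Lipschitz, and stop at the first layer where $K^\ell$ leaves it. Before this layer every gain is $O_\prec(\sqrt{q_0})$. Since $|\phi(x)-x|\le|x|^3/3$, we get $K^{\ell+1}=Q^\ell+O_\prec(\Delta)$.

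Combine this with Eq. (A1) and sum over layers. The terms containing $H$ form a martingale with conditionally Gaussian increments of variance $O(1/N)$. Up to and including the stopping layer,

$$\|K^\ell-\Gamma\|\prec\sqrt{\ell/N}+\ell\Delta\prec\sqrt{\ell\Delta}.$$

The right side is $O(N^{-\varepsilon/2})$, so stopping occurs within the range with probability $O(N^{-A})$ for every $A$. Consequently

$$\|\Lambda_\ell-\Lambda\|\prec\sqrt{\ell\Delta}. \tag{A2}$$

**Step 3: the signal strength.** Fix $a\in\{1,2\}$ and put $r_\ell=Q^\ell_{aa}-1$. Let $\psi(x)=x^2-\phi(x)^2$ and $\Psi(q)=q-v(q)$. We have $|\psi(x)|\le Cx^4$ and $|\psi'(x)|\le C|x|^3$, and so $|\Psi'(q)|\le Cq$.

For $\ell\ge1$, the variables $\psi(z^\ell_{a,i})/q_0^2$ are conditionally i.i.d. with bounded moments of every order. Their average is therefore within $O_\prec(N^{-1/2})$ of its conditional mean $\Psi(q_0K^\ell_{aa})/q_0^2$. Since $K^\ell_{aa}=1+r_\ell+O_\prec(N^{-1/2})$,

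$$\frac1N\sum_i\psi(z^\ell_{a,i})=\Psi(q_0)+O(q_0^2|r_\ell|)+O_\prec(q_0^2/\sqrt N).$$

This also holds at $\ell=0$, because $z^0_a$ is a Gaussian vector of variance $q_0$ multiplied by $1+O_\prec(N^{-1/2})$. Inserting it in the definition of $K^{\ell+1}$ gives

$$K^{\ell+1}_{aa}=1+\mu+r_\ell+O(\Delta|r_\ell|)+O_\prec(\Delta/\sqrt N).$$

Each of $|\mu|$, $1/N$ and $\Delta/\sqrt N$ is $O(\sqrt{\Delta/N})$. Equation (A1) then yields

$$r_{\ell+1}=r_\ell+N^{-1/2}\big(\Lambda_{\ell+1}H^{\ell+1}\Lambda_{\ell+1}^{\mathsf T}\big)_{aa}+O(\Delta|r_\ell|)+O_\prec\big(\sqrt{\Delta/N}\big).$$

As $r_0=0$ and $\ell\Delta\le1$, summation and Gronwall's inequality give $r_\ell\prec\sqrt{\ell/N}$. The term $\Delta|r_\ell|$ is thus also $O_\prec(\sqrt{\Delta/N})$.

Now replace $\Lambda_k$ by $\Lambda$ in the sum. The error is a martingale with conditionally Gaussian increments. By Eq. (A2), its total conditional variance is $O_\prec(N^{-1}\sum_{k\le\ell}k\Delta)$. Hence

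$$\sqrt{N/2}\;r_\ell=\sum_{k\le\ell}\frac{(\Lambda H^k\Lambda^{\mathsf T})_{aa}}{\sqrt2}+O_\prec(\ell\sqrt\Delta).$$

The $k$th summand equals

$$\rho\,\xi_k+\frac{2\sqrt{\rho(1-\rho)}\,H^k_{0a}+(1-\rho)H^k_{aa}}{\sqrt2}.$$

Its second term is Gaussian with variance $2\rho(1-\rho)+(1-\rho)^2=\bar\rho^2$, and defines the $k$th step of $\bar\rho B^a$. The walks $\Xi,B^1,B^2$ use disjoint entries of $H^k$, so they are independent. Finally, $X^a_\ell=\sqrt{N/2}\,r_\ell+O(\sqrt N r_\ell^2)$, and $\sqrt Nr_\ell^2\prec\ell/\sqrt N\le\ell\sqrt\Delta$. ∎

We also need a crude moment bound. From $|\phi(x)|\le|x|$ we get $\mathbb Eq_{\ell+1}\le\sigma_w^2\,\mathbb Eq_\ell+\sigma_b^2$. Therefore $\mathbb Eq_\ell\le Cq_0$ for $\ell\le1/\Delta$, and

$$\mathbb EX_\ell^2\le CN. \tag{A3}$$

## Appendix B: From two inputs to one network.

Here we prove Theorem 1. We use the two-replica second-moment method, as is customary for walks in random environments [19], together with a Gaussian change of measure that makes the error multiplicative.

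Set $h_\ell=N^{\varepsilon/8}\ell\sqrt\Delta$ for $\ell\le n+1$. In case (b), reverse the sign of $h_{n+1}$. Let $\mathcal G$ be the event that $|X^a_\ell-Y^a_\ell|\le|h_\ell|$ for $a=1,2$ and all $\ell\le n+1$. By Lemma A, $\mathbb P(\mathcal G^c)=O(N^{-A'})$ for every $A'$. On $\mathcal G$, monotonicity gives

$$F(Y^a-h)\le F(X^a)\le F(Y^a+h).$$

Put $f=\mathbb E_\xi F(Y)$ and $f_\pm=\mathbb E_\xi F(Y\pm h)$. With $h_0=0$, define

$$\alpha=\bar\rho^{-1}\Big[\sum_\ell(h_\ell-h_{\ell-1})^2\Big]^{1/2}.$$

In case (a), $\bar\rho\alpha=N^{\varepsilon/8}\sqrt{(n+1)\Delta}$. In case (b), the last increment contributes at most a further $(2n+1)N^{\varepsilon/8}\sqrt\Delta$. In the respective windows, $\alpha=O(N^{-3\varepsilon/8})$.

Shifting the Gaussian steps of $B$ gives $f_\pm=\mathbb E_\xi[F(Y)e^{\pm\alpha\zeta-\alpha^2/2}]$, where $\zeta$ is a standard normal linear function of $B$. Splitting according to whether $|\zeta|\le\log N$, we obtain, uniformly in $\xi$,

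$$f_\pm=\big(1+O(N^{-\varepsilon/3})\big)f+O(N^{-A'}). \tag{B1}$$

Averaging the bounds on $F(X^1)$ and using Eq. (B1) proves the pooled statement.

Now let $Z=\mathbb E_{\mathcal W}F(X)$ and $\pi_\xi=\mathbb P(\mathcal G^c\mid\xi)$. The signals $X^1,X^2$ are i.i.d. given $\mathcal W$, the sequence $\xi$ is a function of $\mathcal W$, and $Y^1,Y^2$ are i.i.d. given $\xi$. Hence

$$\mathbb E[Z^2\mid\xi]=\mathbb E[F(X^1)F(X^2)\mid\xi]\le f_+^2+\pi_\xi,\qquad \mathbb E[Z\mid\xi]\ge f_--\pi_\xi .$$

Together with Eq. (B1), this gives

$$\mathbb E[(Z-f)^2\mid\xi]\le f_+^2-2ff_-+f^2+3\pi_\xi\le CN^{-\varepsilon/3}f^2+CN^{-A'}+3\pi_\xi .$$

Apply Chebyshev's inequality given $\xi$, and then average over $\xi$. Equation (4) fails with probability at most $CN^{-\varepsilon/3+\varepsilon/5}+CN^{2A-A'}$. For $A'$ and $N$ large, this is below $N^{-\varepsilon/10}$. ∎

## Appendix C: Distributions and exponents.

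Here we prove Theorem 3. When a depth slightly exceeds a window, we apply the earlier results with $\varepsilon/2$ in place of $\varepsilon$. Inside $\mathbb P_\xi$, the symbol $D$ refers to the walk $Y$. Note that $n\le N$ in both windows.

**Durations.** Let $p_n=\mathbb P_\xi(D\ge n)$, and let

$$E_n=\{Y_\ell>1\text{ for all }\ell\le n,\ \ 3\sqrt n<Y_n<4\sqrt n\}.$$

Equation (6) with $(a,b)=(0,\infty)$ bounds $p_n$ from above. For a lower bound on $\mathbb P_\xi(E_n)$, require $3<Y_1<4$. Then apply Eq. (6) to the remaining steps, with $x=1$ and an interval strictly inside $(3,4)$. Since $\mathbb P_\xi(E_n)\le p_n$,

$$p_n=n^{-\theta+o(1)},\qquad \mathbb P_\xi(E_n)=n^{-\theta+o(1)}. \tag{C1}$$

Also,

$$p_n-p_{2n}\ge\mathbb P_\xi(E_n)\,\mathbb P_\xi(Y_{2n}-Y_n\le-4\sqrt n).$$

The last factor is a positive random variable whose law does not depend on $n$. Thus $p_n-p_{2n}=n^{-\theta+o(1)}$. Theorem 1(a) transfers $p_n$ and $p_{2n}$ to the network with errors $O(N^{-\varepsilon/20}p_n+N^{-A})$, which are negligible against this difference. Both duration statements follow.

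**Areas.** Let $I_n=\sum_{\ell\le n}|X_\ell|$. We claim that for all $\delta,A>0$,

$$\mathbb P(I_n<n^{3/2-\delta})+\mathbb E[I_n;\,I_n>n^{3/2+\delta}]=O(n^{-A}). \tag{C2}$$

We may take $\delta<\varepsilon/3$. On $\mathcal G$, the sum $I_n$ differs from $\sum_{\ell\le n}|Y_\ell|$ by at most $N^{\varepsilon/8}n^2\sqrt\Delta\le n^{3/2-\varepsilon/3}$. The contribution of $\mathcal G^c$ is $O(N^{-A})$, by Cauchy–Schwarz and Eq. (A3). Under $\mathbb P$, the process $Y$ is a standard Gaussian walk, so Gaussian tails give the bound on large areas.

For small areas, cut the layers into $J\ge n^\delta/2$ blocks of length $b=\lfloor n^{1-\delta}\rfloor$. Given the past, the sum of $Y_\ell$ over a block is Gaussian with variance at least $b^3/3$. For a small constant $c$, its modulus is below $cb^{3/2}$ with conditional probability at most $1/16$. The probability that this happens in at least half of the blocks is at most $2^J16^{-J/2}=2^{-J}$. Otherwise, $\sum|Y_\ell|\ge cJb^{3/2}/2\ge c'n^{3/2-\delta/2}$. This proves Eq. (C2).

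By Markov's inequality, Eq. (C2) also holds for $\mathbb P_{\mathcal W}$ and $\mathbb E_{\mathcal W}$, with probability tending to one.

**Sizes.** On the event $n\le D<2n$ we have $I_n\le S\le I_{2n}$. This event has probability $n^{-\theta+o(1)}$, so the exceptions in Eq. (C2) are negligible even after conditioning on it. The conditional mean of $S$ is therefore $n^{3/2+o(1)}$.

Next, let $n_\pm=\lceil s^{2/3\pm\delta}\rceil$ with $\delta$ small. Then

$$\{S>s\}\subset\{D\ge n_-\}\cup\{I_{n_-}>s\},\qquad \{D\ge n_+\}\subset\{S>s\}\cup\{I_{n_+}\le s\}.$$

By Eq. (C2), both area events have probability $O(s^{-A})$ for every $A$. Letting $\delta\to0$ gives $\mathbb P_{\mathcal W}(S>s)=s^{-2\theta/3+o(1)}$.

**Pooling.** The Sparre Andersen theorem [20] states that a walk with symmetric continuous steps stays positive for $n$ steps with probability

$$\binom{2n}{n}4^{-n}\sim(\pi n)^{-1/2}. \tag{C3}$$

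This applies to $Y$ under $\mathbb P$ for every $\rho$. The pooled part of Theorem 1 and the two inclusions above give the pooled statements. ∎

## Appendix D: Exact durations.

Here we prove Theorem 4(i) and (ii). By Theorem 1(b), it suffices to prove Eq. (8) for $\mathbb P_\xi(D=n)$.

Let $m=\lfloor n/3\rfloor$ and $R_j=Y_{n+1-j}-Y_{n+1}$ for $j\le m$. This reversed walk is a copy of $Y$ built from the last $m$ steps, and it is independent of the first $m$ steps. Equation (C1) holds for it in probability. Let $p'_m$ and $E'_m$ be the analogues of $p_m$ and $E_m$ for $R$.

**Upper bound.** If $D=n$, then $Y_1,\dots,Y_m>0$, $R_1,\dots,R_m>0$ and $-R_1<Y_{n+1}\le0$. Given $\xi$ and the first and last $m$ steps, $Y_{n+1}$ is Gaussian with variance at least $\bar\rho^2n/3$. Therefore

$$\mathbb P_\xi(D=n)\le\frac{C\log n}{\sqrt n}\,p_mp'_m+\mathbb P_\xi(R_1>\log n).$$

The last term has mean at most $e^{-(\log n)^2/2}$. The right side is thus $n^{-2\theta-1/2+o(1)}$.

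**Lower bound.** Condition on the outer steps, and suppose that $E_m$ and $E'_m$ both occur. Then $D=n$ holds provided $-1<Y_{n+1}\le0$ and the middle segment, from layer $m$ to layer $n+1-m$, stays positive. This segment starts in $(3\sqrt m,4\sqrt m)$. It must end in the unit interval $(R_m-1,R_m]\subset(2\sqrt m,4\sqrt m)$.

Given its endpoints, the segment equals their linear interpolation plus $\rho\,\Xi^\circ+\bar\rho B^\circ$, where the circles denote the bridge parts of the two walks. The interpolation exceeds $2\sqrt m$.

Fix $\delta>0$. By the modulus of continuity of Brownian motion, there is a constant $C_\delta$ such that the following hold with probability at least $1-\delta$ over $\xi$:

- The total increment of $\Xi$ over the segment has modulus at most $C_\delta\sqrt n$.
- There is a piecewise linear $w$, vanishing at both ends, with $\|\rho\,\Xi^\circ-w\|_\infty\le\sqrt m$ and $\sum_\ell(w_\ell-w_{\ell-1})^2\le C_\delta$.

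The first property bounds the density of the endpoint below by $c_\delta/\sqrt n$ on the target interval. For the second, we shift the Gaussian bridge and apply Jensen's inequality on the symmetric tube:

$$\mathbb P_\xi\big(\|\bar\rho B^\circ+w\|_\infty<\sqrt m\big)\ge e^{-C_\delta/(2\bar\rho^2)}\,\mathbb P\big(\|\bar\rho B^\circ\|_\infty<\sqrt m\big)\ge c_\delta .$$

On this event the segment is positive. Hence, with probability at least $1-\delta$,

$$\mathbb P_\xi(D=n)\ge c_\delta^2\,n^{-1/2}\,\mathbb P_\xi(E_m)\,\mathbb P_\xi(E'_m).$$

Equation (C1) completes the proof of Eq. (8). The argument also covers $\rho=0$.

**Sparse endings.** Fix $0<\delta<\theta-1/2$. Let $\mathcal T$ be the set of $k\in[n,2n)$ with $\mathbb P_{\mathcal W}(D=k)>n^{-2\theta-1/2+\delta}$. Equation (8) holds along every sequence of such $k$, so $\mathbb E|\mathcal T|=o(n)$. The other durations in the bin have total probability at most $n^{-\theta}n^{-(\theta-1/2-\delta)}$. By Theorem 3, this is a vanishing fraction of the probability of the bin. ∎

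## Appendix E: Shape analysis.

Here we prove Theorem 2 and Theorem 4(iii).

**Transfer of the profile.** Apply Theorem 1(b) to $\mathbf 1\{D=n\}$ and to $\mathbf 1\{D=n\}\min(x_k,N)/N$. Removing the truncation costs $O(N^{-A})$, by Lemma A, Eq. (A3), Cauchy–Schwarz and Markov's inequality.

By Appendix D, $\mathbb P_\xi(D=n)\ge n^{-C}$ with probability tending to one. Gaussian tails then give $\mathbb E_\xi[Y_k\mid D=n]\le2\sqrt n\log n$ with probability tending to one. Since the relative error in Eq. (4) is $N^{-\varepsilon/10}$,

$$V_n(k)=\mathbb E_\xi[Y_k\mid D=n]+o(\sqrt n). \tag{E1}$$

The same argument with $\min(\sum_{\ell\le n}x_\ell,N^2)/N^2$ transfers the conditional mean size, with error $o(n^{3/2})$.

**Independent inputs.** Let $\rho=0$. Equation (C3) gives $p_n$, and $p_n-p_{n+1}=p_n/(2n+2)$. Theorem 1 then yields both duration formulas of Theorem 2.

Given $D=n$, the value $Y_n$ is at most the modulus of the next step, so $Y_n\le\log n$ with conditional probability tending to one. Caravenna and Chaumont [21] proved that a centered unit-variance walk with bounded step density, conditioned to stay positive and to have endpoints $o(\sqrt n)$, converges under diffusive rescaling to the normalized Brownian excursion $e$. Thus $Y_{\lfloor un\rfloor}/\sqrt n$ and $n^{-3/2}\sum_{\ell\le n}Y_\ell$ converge in conditional law to $e(u)$ and $\int_0^1e$.

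The event $D=n$ is convex in the path. By the Brascamp–Lieb inequality [22], conditioning a Gaussian vector on a convex set does not increase the variance of a linear functional. Both variables therefore have bounded variance, and their means converge. The variable $e(u)$ is distributed as $\sqrt{u(1-u)}$ times the norm of a standard Gaussian vector in three dimensions. So $\mathbb Ee(u)=\sqrt{8u(1-u)/\pi}$, whose integral is $\sqrt{\pi/8}$. This proves Theorem 2.

**Correlated inputs.** Set $U_n(k)=\bar\rho\,\mathbb E_\xi[B_k\mid D=n]$. Equation (9) is then Eq. (E1).

Given $D=n$, the vector $(B_1,\dots,B_{n+1})$ has density proportional to $\exp[-\frac12\sum_\ell(B_\ell-B_{\ell-1})^2]$ on a product of half-lines. For $1\le k\le n$, the coordinate $B_k$ is constrained only from below. Integrating by parts in $B_k$ shows that

$$\mathbb E_\xi[\,2B_k-B_{k-1}-B_{k+1}\mid D=n\,]$$

equals the marginal density of $B_k$ at its lower boundary, which is nonnegative. Hence $U_n$ is concave.

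With $j=\lfloor n/4\rfloor$, concavity gives

$$V_n(j)-2V_n(2j)+V_n(3j)\le\rho\,(\Xi_j-2\Xi_{2j}+\Xi_{3j})+o(\sqrt n).$$

The bracket is a centered Gaussian of variance $2j$. For every $M$, the left side is therefore below $-M\sqrt n$ with probability bounded away from zero. A deterministic limit of the rescaled profile would make the left side, divided by $\sqrt n$, converge to a constant. No such limit exists. ∎

## Appendix F: The finite-width cutoff.

Here we prove Eq. (5). The inequality $\sinh^{-2}x\ge x^{-2}-1/3$ gives $\tanh^2x\le x^2/(1+2x^2/3)$, and the right side is concave in $x^2$.

Start from any state at layer $k$, and let $m_j$ be the conditional mean of $q_{k+j}$. Jensen's inequality gives

$$\frac1{m_{j+1}}\ge\sigma_w^{-2}\Big(\frac1{m_j}+\frac23\Big).$$

Since $\sigma_w^{2N}$ is bounded, $m_N\le C_1/N$ uniformly in the starting state. Thus $q_{k+N}\le2C_1/N$ with probability at least $1/2$.

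In each later layer, $q_{\ell+1}\le\sigma_w^2q_\ell\,\chi^2_N/N$, with independent chi-square variables. The sum of $N$ copies of $\log(\sigma_w^2\chi^2_N/N)$ has bounded mean and is asymptotically Gaussian with variance $2$. With probability bounded away from zero, it is below $\log(\kappa/2C_1)$, and then $q_{k+2N}<q_0$.

Every block of $2N$ layers therefore ends the avalanche with probability at least a fixed positive constant, whatever happened before. Iterating over blocks proves Eq. (5). ∎
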